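\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\pt}{\partial_t}\newcommand{\pa}{\partial}
\newcommand{\D}{{\mathrm D}}\newcommand{\cH}{\mathcal H}
\newcommand{\les}{\lesssim}\newcommand{\tc}{\tilde\chi}
\newcommand{\beeq}{\begin{equation}}\newcommand{\eneq}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\newenvironment{prf}{\noindent {\bf Proof.} }{\hfill{\vrule height6pt width6pt depth0pt}\medskip\par}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp range of the radial Glassey conjecture]{The sharp range of the Glassey conjecture with radially symmetric data}
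\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all powers $p>1+2/(n-1)$ for which the radial Glassey conjecture holds at or above the scaling regularity. Small radial data give global solutions if $p$ is an even integer or $p+1/(p-1)>(n-1)/2$, which is no restriction when $n\le 7$. For every other power, the borderline ones included, there are arbitrarily small radial $C_0^\infty$ data with no radial solution of this regularity, even locally in time. The existence proof combines local energy estimates with a one-dimensional composition estimate. The counterexamples come from a singularity which the nonlinearity creates on an incoming light cone.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\ge 3$, $p>1$ and real constants $a,b$, and write $\Box=\pt^2-\Delta$. We study real-valued, radially symmetric solutions of
\beeq\label{eq-NLW}
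\left\{\begin{array}{l}
\Box u=N[u]:=a|\pt u|^p+b|\nabla_x u|^p,\quad t\ge 0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad \pt u(0,x)=u_1(x).
\end{array}\right.
\eneq
Glassey \cite{Gl} conjectured that small, smooth, compactly supported data give global solutions exactly when
$$p>p_c=1+\frac{2}{n-1}.$$
For blow up when $p\le p_c$, see Zhou \cite{Zh} and Shao, Takamura and Wang \cite{STW}. Global existence for $p>p_c$ was proved by Sideris \cite{Si} for radial data with $n=3$, and by Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for general data with $n=2,3$. In all dimensions $n\ge3$, Hidano, Wang and Yokoyama \cite{HWY} proved it for radial $H^2\times H^1$ data, provided that
\beeq\label{eq-old}
p_c<p<1+\frac{2}{n-2}.
\eneq

Our aim is to find out what happens for all the remaining powers $p>p_c$. It turns out that the radial conjecture is true in full for $n\le 7$, and that for $n\ge 8$ it fails, in the sense made precise below, exactly at the powers in an explicit closed interval which are not even integers.

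We first recall what is known beyond \cite{HWY}. The scaling regularity of \eqref{eq-NLW} is
$$s_c=\frac n2+1-\frac1{p-1},$$
and \eqref{eq-old} means that $3/2<s_c<2$. Hidano, Jiang, Lee and Wang \cite{HJLW} lowered the regularity of the data to $H^s$ with $s_c<s<2$, for the same powers. Larger powers call for more derivatives, while $|z|^p$ has only finitely many. Wang \cite[Theorem 1.4 and Remark 1]{Wa} obtained global radial solutions for further values of $p$, leaving out
$$\frac53\le p<2\quad (n=5),\qquad 1+\frac2{n-2}\le p<\Big[\frac{n+1}2\Big]\quad (n\ge 6),$$
and raised the problem of filling this gap. The upper bound in \eqref{eq-old} also appears in the recent work of Dai, Liu and Wang \cite{DLW} on systems.

Let $r=|x|$, $\pa=(\pt,\nabla_x)$, $\La_s=\|u_0\|_{\dot H^s}+\|u_1\|_{\dot H^{s-1}}$, and
$$\cH^s_T=C([0,T];H^s_{\rm rad})\cap C^1([0,T];H^{s-1}_{\rm rad}),$$
with $[0,\infty)$ in place of $[0,T]$ if $T=\infty$. Set
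$$s^*=\frac n2+1-\frac1{2p}\quad\text{if }p\in2\N,\qquad
s^*=\min\Big(p+\frac32,\ \frac n2+1-\frac1{2p}\Big)\quad\text{otherwise}.$$
Then $s_c<s^*$ if and only if
\beeq\label{eq-cond}
p\in2\N\qquad\text{or}\qquad p+\frac1{p-1}>\frac{n-1}2 .
\eneq
We begin with global existence.

\begin{thm}\label{thm-exist}
Let $n\ge3$ and $p>p_c$, and assume \eqref{eq-cond}. Let $s_c<s<s^*$ and $\theta=(s_c-1)/(s-1)$. There are $C,\ep_0>0$ such that, whenever $(u_0,u_1)\in H^s_{\rm rad}\times H^{s-1}_{\rm rad}$ and
$$\La_1^{1-\theta}\La_s^{\theta}\le\ep_0,$$
the problem \eqref{eq-NLW} has a solution $u\in\cH^s_\infty$ with
$$\|\pa u\|_{L^\infty_tL^2_x}\le C\La_1,\qquad \|\pa u\|_{L^\infty_t\dot H^{s-1}_x}\le C\La_s .$$
It is the only solution in $\cH^s_T$, for every $T>0$. Moreover, there is a free wave $u_+$ such that $\|\pa(u-u_+)(t)\|_{H^{s-1}}\to0$ as $t\to\infty$.
\end{thm}

The choice $s=2$ recovers the existence and uniqueness in \cite[Theorem 1.1]{HWY}, under a smallness condition which is invariant under scaling. The next theorem shows that the bound $s<p+3/2$ cannot be relaxed, even for smooth data and short times.

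\begin{thm}\label{thm-loss}
Let $n\ge3$, $p>1$, $p\notin2\N$ and $(a,b)\ne(0,0)$, and let $\mathcal E\subset(0,\infty)$ be countable. There are radial $f,g\in C_0^\infty(\R^n)$ such that, for every $\ep\in\mathcal E$ and $T>0$, the problem \eqref{eq-NLW} with $(u_0,u_1)=(\ep f,\ep g)$ has no solution in $\cH_T^{p+3/2}$.
\end{thm}

When \eqref{eq-cond} fails, we have $s_c\ge p+3/2$, so that there is no solution in $\cH^s_T$ for any $s\ge s_c$. This is not caused by the use of Sobolev spaces. By an \emph{off-axis solution} on $[0,T]$ we mean a radial $u\in C^1([0,T]\times(\R^n\setminus\{0\}))$ which satisfies \eqref{eq-NLW} for $x\neq0$, the equation being understood in the sense of distributions. Any solution in $\cH^s_T$ with $s>3/2$ is of this kind. We measure its size at the dyadic scale $R$ by the scale-invariant quantity
$$\eta_R=R\,\sup\{|\pa u(t,x)|^{p-1}:\ 0\le t\le T,\ R\le|x|\le2R\}.$$

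\begin{thm}\label{thm-focus}
In Theorem \ref{thm-loss}, assume in addition that $ab\ge0$ and $p+1/(p-1)\le(n-1)/2$. Then $f,g$ can be chosen so that, for every $\ep\in\mathcal E$ and $T>0$, every off-axis solution on $[0,T]$ with data $(\ep f,\ep g)$ satisfies
$$\sum_{R\le1}\eta_R=\infty .$$
If $p+1/(p-1)<(n-1)/2$, then $\limsup_{R\to0}\eta_R\ge c_0$, where $c_0>0$ depends only on $n,p,a,b$.
\end{thm}

So a bound $|\pa u|\le Cr^{-\al}$ near the axis is impossible for any $\al<1/(p-1)$. Away from the borderline, $r^{1/(p-1)}|\pa u|$ reaches a fixed size, however small $\ep$ is. In contrast, the solutions in Theorem \ref{thm-exist} satisfy $\eta_R\le C\La_s^{p-1}R^{(p-1)(s-s_c)}$, by \eqref{eq-trace} below. Taking $\mathcal E=\{1/j:j\ge1\}$, we arrive at the following classification.

\begin{cor}\label{cor-main}
Let $n\ge3$, $p>p_c$ and $(a,b)\ne(0,0)$. Then \eqref{eq-cond} is necessary and sufficient for the following statement: for all radial $f,g\in C_0^\infty$ and all sufficiently small $\ep>0$, the problem \eqref{eq-NLW} with data $(\ep f,\ep g)$ has a solution in $\cH^{s_c}_\infty$. If $ab\ge0$, the same is true with $\cH^{s_c}_\infty$ replaced by the class of global off-axis solutions such that $\sum_{R\le1}\eta_R<\infty$ for each $T$.

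Condition \eqref{eq-cond} holds for every $p$ if $n\le7$. If $n\ge8$, it fails exactly for
$$p\in[p_-,p_+]\setminus2\N,\qquad p_\pm=\frac{n+1\pm\sqrt{(n+1)(n-7)}}4 .$$
\end{cor}

For the last two assertions, note that $p+1/(p-1)\ge3$, with equality only at $p=2$. For instance, the exceptional set for $n=8$ is $[3/2,3]\setminus\{2\}$.

\begin{rem}
Here is the heuristic behind \eqref{eq-cond}. If $\pt u$ has a simple zero along a piece of the cone $t+r=1$, then $|\pt u|^p$ produces a singularity $|t+r-1|^p$ in $\pa u$. Focusing turns it into growth like $r^{p-(n-1)/2}$ at the vertex, and this is to be compared with the self-similar rate $r^{-1/(p-1)}$.
\end{rem}

\begin{rem}
The negative results concern radial solutions in the classes stated. We do not decide whether, for the exceptional powers, there are global weak solutions with singularities on the axis of the kind that Theorem \ref{thm-focus} forces.
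\end{rem}

The closest results to Theorem \ref{thm-loss} are those of Cazenave, Dickstein and Weissler \cite{CDW} and Pineau and Taylor \cite{PT}, where simple zeros of the solution cause a loss of regularity for heat and Schr\"odinger equations. The paper \cite{PT} finds sharp Sobolev thresholds for these equations, deduces ill-posedness at and above the scaling regularity in high dimensions, and points out the relevance of its method to wave equations. For \eqref{eq-NLW}, the zero set has to contain a characteristic segment, and we have to arrange this with smooth data. Theorem \ref{thm-focus} requires in addition an analysis of the focusing.

The plan is as follows. Section 2 contains the estimates for $|F|^p$, and Section 3 the linear space-time estimates. Theorem \ref{thm-exist} is proved in Section 4, and Theorems \ref{thm-loss} and \ref{thm-focus} in Section 5.

{\bf Notation.} We write $\D=\sqrt{-\Delta}$, and $X\les Y$ for $X\le CY$. The letter $R$ runs over $2^\Z$. Fix radial $\chi,\tc\in C_0^\infty$, supported in $\{1/2\le r\le2\}$ and $\{1/4\le r\le4\}$ respectively, such that $\tc=1$ on $\{1/2\le r\le2\}$ and $\sum_R\chi(x/R)=1$ for $x\neq0$. Put $\chi_R=\chi(\cdot/R)$ and $\tc_R=\tc(\cdot/R)$. For a function $F$ on an interval $I$, let
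$$E_k(F,I)=\inf\Big\{\sup_I|F-P|:\ P\text{ a polynomial of degree}\le k\Big\}.$$

\section{Sobolev type estimates}

For a dyadic interval $I\subset\R$, let $x_I$ be its center, $I^*$ the closed concentric interval of length $3|I|$, and $I^{(l)}$ its dyadic ancestor of length $2^l|I|$. We use a classical description of Sobolev norms (compare \cite{Do}): if $1/2<\ga<k+1$ and $F\in L^2(\R)$ is continuous, then
\beeq\label{eq-osc}
\|F\|_{\dot H^\ga(\R)}^2\approx\sum_I|I|^{1-2\ga}E_k(F,I^*)^2 .
\eneq
Indeed, the $(k+1)$st difference of $F$ with step $h$ is $O(E_k(F,I^*))$ on $I$ if $(k+1)|h|\le|I|$, which gives one inequality. For the other, a Littlewood--Paley piece $F_\la$ satisfies
$$\sum_{|I|=h}E_k(F_\la,I^*)^2\les h^{-1}\min\big((\la h)^{2k+2},\la h\big)\|F_\la\|_{L^2}^2,$$
and one sums by Young's inequality.

Estimates like the next one go back to Bourdaud and Meyer \cite{BM} and Oswald \cite{Os} for $p=1$; for $p>1$ see Kateb \cite{Ka} and \cite{PT}. We claim no novelty for it, but include a proof of the form that we need. As in \cite{Os}, the point is to approximate $F$ by affine functions near its zeros.

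\begin{lem}[Composition estimate]\label{lem-comp}
Let $\ga>1/2$, and assume that $p\in2\N$ or $\ga<p+1/2$. Then, for real $F\in H^\ga(\R)$,
$$\||F|^p\|_{H^\ga}\le C\|F\|_{L^\infty}^{p-1}\|F\|_{H^\ga}.$$
\end{lem}
\begin{prf}
For even $p$ this is the usual product estimate. So let $\ga<p+1/2$ and $\|F\|_{L^\infty}=1$, and fix an integer $k\ge p+1$. Call a function $\al(I)\ge0$ \emph{admissible} if $\sum_I|I|^{1-2\ga}\al(I)^2\les\|F\|_{\dot H^\ga}^2$. By \eqref{eq-osc}, $e(I)=E_k(F,I^*)\le1$ is admissible, and it suffices to show that $E_k(|F|^p,I^*)$ is. Let
$$P_I(x)=\sum_{j=0}^kd_j(I)\Big(\frac{x-x_I}{|I|}\Big)^j$$
be the best approximation of $F$ on $I^*$. Then $|P_I|\le2$ on $I^*$, and $d:=\max_j|d_j|\les1$.

i) Let $1\le j\le k$. Since $|P_J-P_{J^{(1)}}|\le2e(J^{(1)})$ on $J^*$, and $P_J^{(j)}=O(|J|^{-j})$ there, telescoping over the ancestors of $I$ gives
$$|d_j(I)|\les\sum_{l\ge1}2^{-jl}e(I^{(l)}).$$
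For $\kappa\ge1$ we have $\sum_I|I|^{1-2\ga}e(I^{(l)})^{2\kappa}\le2^{2\ga l}\sum_J|J|^{1-2\ga}e(J)^2$. Minkowski's inequality in $\ell^{2\kappa}$ therefore shows that
\beeq\label{eq-adm}
|d_j|^\kappa\text{ is admissible if }\kappa\ge1\text{ and }j\kappa>\ga .
\eneq
Put $e_1(I)=E_1(F,I^*)\les e+\sum_{j\ge2}|d_j|$. As $2p>\ga$, the function $e_1^p$ is admissible.

ii) We have
\beeq\label{eq-poly}
E_k(|F|^p,I^*)\les e+E_k(|P_I|^p,I^*)\les e+d^p\sum_{j=1}^k\Big(\frac{|d_j|}d\Big)^{(k+1)/j}.
\eneq
To see the second inequality, assume by homogeneity that $d=1$, and let $\tau=\max_{j\ge1}|d_j|^{1/j}$. If $\tau$ is not small, there is nothing to prove. If it is small, then $|d_0|=1$, $|P_I|\ge1/2$ on $I^*$, and Taylor's formula gives the bound $C\tau^{k+1}$.

For $j\ge2$, the $j$th term in \eqref{eq-poly} is $O(|d_j|^\kappa)$ with $\kappa=\min(p,(k+1)/j)$, so it is admissible by \eqref{eq-adm}. For $j=1$, let $v_I$ be the slope of the best affine approximation of $F$ on $I^*$, and put $D(I)=|v_I||I|$. Then $|D-|d_1||\les e_1$ and $|F(x_I)|\le|d_0|+e_1$. Either $|d_1|\les e_1$ and the term is $O(e_1^p)$, or $e_1\le|d_1|\approx D$ and, since $k+1-p\ge2$, the term is at most a constant times
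$$\omega(I)=D(I)^p\Big(1+\frac{|F(x_I)|}{D(I)}\Big)^{-2}.$$

iii) It remains to sum $\omega$ over the intervals with $v_I\ne0$. Fix $\de>0$ with $p(1-\de)>\ga-1/2$, and then a small $c_1>0$. We have $|v_J-v_{J^{(1)}}|\le3e_1(J^{(1)})/|J^{(1)}|$, and $v_J\to0$ as $|J|\to\infty$. Hence, if $c_1$ is small enough, there is a least $l\ge0$ such that $J=I^{(l)}$ satisfies
$$e_1(J)\ge c_12^{-\de l}|v_I||J| .$$
For $J'=I^{(l')}$ with $0\le l'<l$, we then have $|v_{J'}|\ge|v_I|/2$ and $e_1(J')\le c_1|v_I||J'|$. Using the affine approximation on $(J')^*$ when $|J'|/2\le|x-x_I|\le|J'|$, we get
\beeq\label{eq-mono}
|F(x)-F(x_I)|\ge\tfrac14|v_I||x-x_I|\quad\text{for }|I|\le|x-x_I|\le|J|/2 .
\eneq
Group the intervals $I$ according to $J$, $l$, and the integers $i,j\ge0$ defined by
$$2^i\le1+\frac{|F(x_I)|}{D(I)}<2^{i+1},\qquad 2^{-j-1}<\frac{c_1D(I)}{2^{-(1-\de)l}e_1(J)}\le2^{-j}.$$
By \eqref{eq-mono}, two members of a group which lie in the same half of $J$ are at distance $O(2^i|I|)$. So each group has $O(2^i)$ members, and
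$$\sum_I|I|^{1-2\ga}\omega(I)^2\les\sum_J|J|^{1-2\ga}e_1(J)^{2p}\sum_{l,i,j\ge0}2^{-3i-2pj}\,2^{l(2\ga-1-2p(1-\de))}.$$
The last sum converges and $e_1^p$ is admissible, so $\omega$ is admissible.
\end{prf}

Radial symmetry lets us apply this on each dyadic annulus.

\begin{lem}\label{lem-radial}
Let $u$ be radial and $1/2<\ga<n/2$. At each fixed time,
\beeq\label{eq-trace}
\|\tc_R\pa u\|_{L^\infty}\les R^{\ga-n/2}\|\tc_R\pa u\|_{\dot H^\ga}\les R^{\ga-n/2}\|\pa u\|_{\dot H^\ga}.
\eneq
If moreover $p\in2\N$ or $\ga<p+1/2$, then
\beeq\label{eq-local}
\|\chi_RN[u]\|_{\dot H^\ga}\les\|\tc_R\pa u\|_{L^\infty}^{p-1}\|\tc_R\pa u\|_{\dot H^\ga}.
\eneq
\end{lem}
\begin{prf}
By scaling we may take $R=1$. For $0\le\ga<n/2$, multiplication by a $C_0^\infty$ function maps $\dot H^\ga$ into $H^\ga$. For $F$ supported in $[1/4,4]$ and any $\ga\ge0$, we have $\|F(|x|)\|_{H^\ga(\R^n)}\approx\|F\|_{H^\ga(\R)}$; this is clear for integers and follows in general by interpolation. Apply this to $\tc\pt u$ and $\tc\pa_ru=(x/r)\cdot\tc\nabla_xu$. Now \eqref{eq-trace} is the Sobolev embedding on $\R$, and \eqref{eq-local} follows from Lemma \ref{lem-comp}, because $\chi N[u]=\chi(a|\tc\pt u|^p+b|\tc\pa_ru|^p)$.
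\end{prf}

For the counterexamples we need a version of Lemma \ref{lem-comp} at one point, with the small scales left out. From here to the end of this section, $p\notin2\N$ and $k=[p]$. Let $\Pi_{z_0}$ be the Taylor polynomial of degree $k$ of $|z|^p$ at $z_0\ne0$, and let $\Pi_0=0$. Its coefficients are bounded for bounded $z_0$, and
\beeq\label{eq-Taylor}
\big||z|^p-\Pi_{z_0}(z)\big|\le C|z-z_0|^p .
\eneq
(For odd $p$, note that $\Pi_{z_0}(z)={\rm sgn}(z_0)z^p$.) If $z_0\ne0$, the left side is $o(|z-z_0|^p)$ as $z\to z_0$. We abbreviate $E_j(F,[-h,h])$ to $E_j(F,h)$, and for $0<h\le L$ we set
$$\|F\|_{h,L}=L^{-p}\sup_{[-L,L]}|F|+\sup_{h\le h'\le L}(h')^{-p}E_k(F,h').$$
This is finite for every bounded $F$, and nonincreasing in $h$.

\begin{lem}\label{lem-point}
Let $\nu=(k+1-p)/2>0$, let $F$ be real and continuous, and let $\omega$ be smooth. With suprema taken over $[-L,L]$,
\begin{align}
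E_{k-1}(F,h)&\les(h/L)^\nu Lh^{p-1}\|F\|_{h,L},\label{eq-pt1}\\
\|\omega F\|_{h,L}&\les\max_{j\le k+1}\big(L^j\sup|\omega^{(j)}|\big)\,\|F\|_{h,L},\label{eq-pt2}\\
\||F|^p\|_{h,L}&\les(\sup|F|)^{p-1}\|F\|_{h,L}.\label{eq-pt3}
\end{align}
\end{lem}
\begin{prf}
By the monotonicity in $h$, on the left of \eqref{eq-pt2} and \eqref{eq-pt3} it is enough to bound $h^{-p}E_k(\cdot,h)$. First let $L=1$ and $\|F\|_{h,1}=1$, and let $P=\sum_{j\le k}c_jy^j$ be the best approximation of $F$ on $[-h,h]$. Passing from the scale $h'$ to the scale $\min(2h',1)$ changes the $j$th coefficient of the best approximation by $O((h')^{p-j})$. Hence $c_j=O(1)$ for $j<p$, in particular for $j=0,1$, and $c_k=O(\log(2/h))$. Since $F=P+O(h^p)$ on $[-h,h]$ and $k+1>p$, this gives \eqref{eq-pt1} and \eqref{eq-pt2}.

On $[-h,h]$ we also have $P-c_0=O(h)$, so $|F|^p=\Pi_{c_0}(P)+O(h^p)$ by \eqref{eq-Taylor}. The terms of degree greater than $k$ in the polynomial $\Pi_{c_0}(P(y))$ are $O(h^{k+1}\log^k(2/h))=O(h^p)$. By scaling and homogeneity, we conclude that in general
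\beeq\label{eq-nontame}
h^{-p}E_k(|F|^p,h)\les L^{p(p-1)}\|F\|_{h,L}^p .
\eneq
Now let $\Omega=\sup|F|$, $M=\|F\|_{h,L}$ and $L'=(\Omega/M)^{1/p}\le L$. If $h\ge L'$, then $h^{-p}E_k(|F|^p,h)\le h^{-p}\Omega^p\le\Omega^{p-1}M$. If $h<L'$, then $\|F\|_{h,L'}\le2M$, and \eqref{eq-nontame} with $L'$ in place of $L$ gives the bound $C\Omega^{p-1}M$.
\end{prf}

\section{Space-time estimates}

Put $q=2p>2$, and define on $[0,\infty)\times\R^n$
\begin{align*}
\|U\|_{X^\ga}&=\|U\|_{L^\infty_t\dot H^\ga}+\sup_RR^{-1/q}\|\tc_RU\|_{L^q_t\dot H^\ga},\\
\|F\|_{Y^\ga}&=\sum_RR^{1/2}\|\chi_RF\|_{L^2_t\dot H^\ga}.
\end{align*}
Taking $q>2$ allows us to reach every $s_c$, and to deduce the inhomogeneous estimate from the homogeneous one.

\begin{lem}[Local energy estimates]\label{lem-lin}
Let $0\le\ga<n/2-1/q$ and $F\in Y^0\cap Y^\ga$. The solution of $\Box u=F$ with data $(u_0,u_1)\in H^{\ga+1}\times H^\ga$ satisfies
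$$\|\pa u\|_{X^\ga}\le C\big(\La_{\ga+1}+\|F\|_{Y^\ga}\big).$$
Moreover, $\pa u\in C([0,\infty);H^\ga)$, and there is a free wave $u_+$ with $\|\pa(u-u_+)(t)\|_{H^\ga}\to0$ as $t\to\infty$.
\end{lem}
\begin{prf}
We start from the estimate \cite[Lemma 2.2]{SS}
\beeq\label{eq-SS}
\|\be e^{it\D}f\|_{L^2(\R\times\R^n)}\le C_\be\|f\|_{L^2},\qquad\be\in C_0^\infty(\R^n).
\eneq
Differentiating, and interpolating with the conservation of energy, we get $\|\tc e^{it\D}f\|_{L^q_tH^\ga}\les\|f\|_{H^\ga}$. If $f_\la$ has frequency $\la\le1$, then Plancherel's theorem in $t$, the Cauchy--Schwarz inequality on the sphere and Bernstein's inequality in $t$ give
$$\sup_x\|\pa_x^\al e^{it\D}f_\la(x)\|_{L^q_t}\le C_\al\la^{n/2-1/q}\|f_\la\|_{L^2}.$$
By Minkowski's inequality, $\|\tc e^{it\D}f_\la\|_{L^q_tH^\ga}$ obeys the same bound. Since $\ga<n/2-1/q$, we may sum over dyadic $\la\le1$. After rescaling, we have
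\beeq\label{eq-hom}
\|e^{it\D}f\|_{X^\ga}\les\|f\|_{\dot H^\ga}.
\eneq
Differentiating the dual form of \eqref{eq-SS}, interpolating and rescaling, we also find
\beeq\label{eq-dual}
\Big\|\int e^{-it'\D}\tc_RG(t')\,dt'\Big\|_{\dot H^\ga}\les R^{1/2}\|G\|_{L^2_t\dot H^\ga}.
\eneq
By the Christ--Kiselev lemma \cite{CK}, an integral operator which is bounded from a Banach space valued $L^2_t$ to a Banach space valued $L^q_t$, $q>2$, remains bounded when its kernel is restricted to $t'<t$, and its norm grows at most by a factor $C_q$. Thus \eqref{eq-hom} and \eqref{eq-dual} yield
$$\Big\|\int_0^te^{i(t-t')\D}\tc_RG(t')\,dt'\Big\|_{X^\ga}\les R^{1/2}\|G\|_{L^2_t\dot H^\ga},$$
where the $L^\infty_t\dot H^\ga$ part comes directly from \eqref{eq-dual}. Take $G=\chi_RF$ and sum over $R$. The same holds with $-\D$ in place of $\D$, and the Riesz transforms are bounded on $\dot H^\ga$, so Duhamel's formula gives the estimate. Finally, by \eqref{eq-dual} and dominated convergence, $\int_0^te^{\pm it'\D}F\,dt'$ is continuous in $H^\ga$ and has a limit as $t\to\infty$.
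\end{prf}

For uniqueness we use one case of \cite[Lemma 3.2]{HWY}: if $n\ge3$, $0<\de<1/2$ and $w$ has zero Cauchy data, then
\beeq\label{eq-KSS}
\|r^{-\de}\pa w\|_{L^2([0,T]\times\R^n)}\le CT^{1-2\de}\|r^\de\Box w\|_{L^2([0,T]\times\R^n)},
\eneq
with $C$ independent of $T$.

\section{Glassey conjecture when $s_c<s^*$}

We now prove Theorem \ref{thm-exist}. As in \cite{HWY}, we bound the iterates in two norms and show that they converge in the weaker one. Put $\ga=s-1$ and $\ga_c=s_c-1$, so that $1/2<\ga_c<\ga<n/2-1/q$ and $\theta=\ga_c/\ga$. Write
$$[u]=\|\pa u\|_{X^0}^{1-\theta}\|\pa u\|_{X^\ga}^\theta .$$

\begin{prop}\label{prop-nonlin}
For radial $u,v$ we have
\begin{align*}
\|N[u]\|_{Y^\ga}&\les[u]^{p-1}\|\pa u\|_{X^\ga},\\
\|N[u]-N[v]\|_{Y^0}&\les([u]+[v])^{p-1}\|\pa(u-v)\|_{X^0}.
\end{align*}
\end{prop}
\begin{prf}
Let
$$\Sigma(u)=\sum_RR^{1/2+1/q}\|\tc_R\pa u\|_{L^q_tL^\infty_x}^{p-1}.$$
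Since $p/q=1/2$, H\"older's inequality in $t$ and \eqref{eq-local} give the first estimate with $\Sigma(u)$ in place of $[u]^{p-1}$. The pointwise bound $|N[u]-N[v]|\les(|\pa u|+|\pa v|)^{p-1}|\pa(u-v)|$ gives the second with the factor $\Sigma(u)+\Sigma(v)$. So we only have to show that $\Sigma(u)\les[u]^{p-1}$.

For $1/2<\mu\le\ga$, \eqref{eq-trace} and interpolation yield
$$\|\tc_R\pa u\|_{L^q_tL^\infty_x}\les R^{\mu-n/2+1/q}\|\pa u\|_{X^0}^{1-\mu/\ga}\|\pa u\|_{X^\ga}^{\mu/\ga}.$$
Define $R_0$ by $R_0^\ga=\|\pa u\|_{X^0}/\|\pa u\|_{X^\ga}$. Because
$$\frac12+\frac1q+(p-1)\Big(\mu-\frac n2+\frac1q\Big)=(p-1)(\mu-\ga_c),$$
the term of $\Sigma(u)$ with index $R$ is $O\big((R/R_0)^{(p-1)(\mu-\ga_c)}[u]^{p-1}\big)$. We choose $\mu=\ga$ for $R\le R_0$ and a fixed $\mu\in(1/2,\ga_c)$ for $R>R_0$, and sum the two geometric series.
\end{prf}

Let $C_1$ be a constant for which Lemma \ref{lem-lin} holds with both indices $0$ and $\ga$. Let $\mathcal B$ be the set of $u\in\cH^1_\infty$ with data $(u_0,u_1)$ such that
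$$\|\pa u\|_{X^0}\le2C_1\La_1,\qquad\|\pa u\|_{X^\ga}\le2C_1\La_s .$$
By weak lower semicontinuity, $\mathcal B$ is complete for the metric $\|\pa(u-v)\|_{X^0}$. On $\mathcal B$ we have $[u]\le2C_1\ep_0$. Let $\Phi[u]$ be the solution of $\Box\Phi[u]=N[u]$ with data $(u_0,u_1)$. By Lemma \ref{lem-lin} and Proposition \ref{prop-nonlin} (used also with $v=0$), $\Phi$ is a contraction of $\mathcal B$ when $\ep_0$ is small. Its fixed point solves \eqref{eq-NLW} and obeys the stated bounds. By the last part of Lemma \ref{lem-lin}, it belongs to $\cH^s_\infty$ and scatters.

For uniqueness, let $u,v\in\cH^s_T$ be solutions with the same data, where $T<\infty$. Put $w=u-v$ and $2\de=(p-1)(n/2-\ga)\in(0,1)$. By \eqref{eq-trace}, $|\Box w|\le Cr^{-2\de}|\pa w|$ on $[0,T]\times\R^n$. Hence \eqref{eq-KSS} gives, for $\tau\le T$,
$$\|r^{-\de}\pa w\|_{L^2([0,\tau]\times\R^n)}\le C\tau^{1-2\de}\|r^{-\de}\pa w\|_{L^2([0,\tau]\times\R^n)}.$$
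This norm is finite by Hardy's inequality, so $w=0$ on $[0,\tau]$ for small $\tau$. Finitely many steps of the same length cover $[0,T]$. Theorem \ref{thm-exist} is proved.

\section{Glassey conjecture when $s_c\ge s^*$}

In this section $p\notin2\N$, $(a,b)\ne(0,0)$ and $m=(n-1)/2$. The assumptions $ab\ge0$ and $s_c\ge p+3/2$ are needed only in the last subsection.

Let $u$ be an off-axis solution on $[0,1]$. We use the null coordinates $(\rho,y)$ given by
$$r=\rho+y,\qquad t=1-\rho+y .$$
The incoming cone $t+r=1$ is $\{y=0\}$, and its vertex is at $\rho=0$. The functions
$$A=r^m(\pa_ru+\pt u),\qquad B=r^m(\pa_ru-\pt u),\qquad W=(A,B)$$
are continuous and satisfy
\beeq\label{eq-sys}
\pa_\rho A=-\frac mrB-G,\qquad\pa_yB=-\frac mrA-G,
\eneq
where, with $a_-=a$ and $a_+=b$,
$$G=G(r,W)=2^{-p}r^{-m(p-1)}\sum_\pm a_\pm|A\pm B|^p .$$
The right sides of \eqref{eq-sys} are continuous, so the equations hold pointwise. Choose $\iota=1$ if $a\ne0$ and $\iota=-1$ otherwise, and put
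$$\phi=A-\iota B,\qquad\psi=A+\iota B .$$
The coefficient of $|\phi|^p$ in $G$ is then nonzero.

\subsection{Choice of the data}

We want $\phi$ to have a simple zero along a segment of the cone. We prescribe this on the cone and solve backwards. The work lies in showing that the resulting data are smooth.

\begin{lem}\label{lem-data}
There are $\ell\in(0,1/8)$ and radial functions $f_\la,g_\la$, $0<\la\le1$, supported in $\{1/2<r<2\}$ and with each derivative bounded uniformly in $\la$, which have the following property. Let $u$ be an off-axis solution on $[0,1]$ whose data equal $(\la f_\la,\la g_\la)$ on $\{1/2<r<2\}$, and let $\rho_*=1-\ell/2$. Then on the triangle $\{1-\ell\le\rho\le1,\ \rho-1\le y\le0\}$ we have
$$\psi>0,\qquad\phi(\rho,y)\ge\la|y|,\qquad\phi(\rho,0)=0\iff\rho\le\rho_* .$$
\end{lem}
\begin{prf}
We work with $W/\la$, still denoted by $W$. It has to solve $\pa_\rho A=-H_1$, $\pa_yB=-H_2$, where
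$$H_1=\frac mrB+\la^{p-1}G,\qquad H_2=\frac mrA+\la^{p-1}G .$$
Let $C_0$ bound $H_1$, $H_2$ and their first derivatives in $(r,A,B)$, for $1/2\le r\le1$, $|A|,|B|\le2$ and all $\la\le1$. Put $K_0=C_0+2$. Let $\zeta(\rho)=\exp(-1/(\rho-\rho_*))$ for $\rho>\rho_*$, and $\zeta(\rho)=0$ otherwise. For $0\le\tau\le\ell$, consider on $Q=[1-\ell,1]\times[-\ell,0]$ the problem
\begin{align*}
A(\rho,y)&=1-K_0y+\int_\rho^1H_1(\rho',y)\,d\rho',\\
B(\rho,y)&=\iota\big(A(\rho,0)-\zeta(\rho)-\tau\big)+\int_y^0H_2(\rho,y')\,dy' .
\end{align*}
Substitute the first line for $A(\rho,0)$ in the second. For small $\ell$ we get a contraction on the continuous functions with $|A-1|\le1/4$ and $|B-\iota|\le1/4$, and the solution depends continuously on $\tau$. We have $|\pa_yB|\le C_0$. Differentiating the ordinary differential equation for $A$ in the parameter $y$, we get $|\pa_yA+K_0|\le1$ if $\ell$ is small. With $\ell$ now fixed, it follows that $\pa_y\phi\le-1$, and
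\beeq\label{eq-phi}
\phi(\rho,0)=\zeta(\rho)+\tau,\qquad\zeta(\rho)+\tau+|y|\le\phi\le1,\qquad\psi\ge3/2 .
\eneq
For $\tau>0$ the nonlinearity is smooth near the range of $W$. So $W$ is smooth on $y=0$, and then on $Q$, as the solution of a smooth Goursat problem. We now derive bounds which are uniform in $\tau>0$ and $\la$.

i) We claim that $\pa_\rho^jW$ and $\pa_y\pa_\rho^jW$ are bounded on $Q$ for each $j$. This is known for $j=0$. Assume it for $j\le J$, and let $\de=\min(1/2,(p-1)/(J+1))$. Since $|\zeta^{(j)}|\les\zeta^{1-\de}$, \eqref{eq-phi} gives
$$|\pa_\rho^j\phi|\le|\zeta^{(j)}|+C|y|\les\phi^{1-\de},\qquad1\le j\le J .$$
A product $\phi^{p-l}\pa_\rho^{j_1}\phi\cdots\pa_\rho^{j_l}\phi$ with $1\le j_i\le J$ and $0\le l\le J+1$ is therefore $O(\phi^{p-l\de})$, and its $y$-derivative is $O(\phi^{p-1-l\de})$. Both are bounded. Apart from $\phi^p$, only smooth functions of $(r,W)$ occur in $H_1$ and $H_2$. By the chain rule, $\pa_\rho^{J+1}A=-\pa_\rho^JH_1$ and its $y$-derivative are bounded, and
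$$|\pa_y\pa_\rho^{J+1}B|=|\pa_\rho^{J+1}H_2|\les1+|\pa_\rho^{J+1}B| .$$
On $y=0$, $\pa_\rho^{J+1}B$ is bounded by the boundary condition. Gronwall's inequality completes the induction.

ii) Let $Q'$ be the part of $Q$ where $\rho\ge1-\ell/4$ or $y\le-\ell/4$. On $Q'$, $\phi$ is bounded below by a positive constant. Suppose that $\pa_y^{i'}\pa_\rho^jW$ is bounded on $Q'$ for all $j$ and all $i'\le i$, as is the case for $i=0$. Then $\pa_y^{i+1}\pa_\rho^jB=-\pa_y^i\pa_\rho^jH_2$ is bounded for all $j$. Next, $\pa_y^{i+1}A$ is bounded, by Gronwall's inequality along the segments $y={\rm const}$ which start from $\rho=1$; these stay in $Q'$. Finally, $\pa_y^{i+1}\pa_\rho^{j+1}A=-\pa_y^{i+1}\pa_\rho^jH_1$ is bounded for $j=0,1,\dots$ in turn. So every derivative of $W$ is bounded on $Q'$.

The set $Q'$ contains the diagonal $y=\rho-1$ of $Q$, which is the segment $t=0$, $1-2\ell\le r\le1$. Letting $\tau\to0$, we see that the solution with $\tau=0$ has a smooth restriction to this segment, with bounds uniform in $\la$. There we define
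$$g_\la=\frac{A-B}{2r^m},\qquad\pa_rf_\la=\frac{A+B}{2r^m},\qquad f_\la(1)=0 .$$
We extend $f_\la$ and $g_\la$ by a continuous extension operator for $C^\infty$ functions and multiply by a fixed cutoff. By Gronwall's inequality, a continuous solution of \eqref{eq-sys} on the triangle is determined by its values on $t=0$. Thus the lemma follows from \eqref{eq-phi} with $\tau=0$.
\end{prf}

Let $(\ep_j)_{j\ge1}$ be a sequence which runs through each element of $\mathcal E$ infinitely often. Put $T_j=4^{-j}$ and $\la_j=e^{-j^2}\min(1,\ep_j)$, and define
$$f(x)=\sum_j\frac{\la_j}{\ep_j}T_j^{1-\frac1{p-1}}f_{\la_j}\Big(\frac x{T_j}\Big),\qquad
g(x)=\sum_j\frac{\la_j}{\ep_j}T_j^{-\frac1{p-1}}g_{\la_j}\Big(\frac x{T_j}\Big).$$
The terms have disjoint supports, and the series converge in $C^\infty$, so $f,g\in C_0^\infty$. Let $u$ be an off-axis solution on $[0,T]$ with data $(\ep f,\ep g)$, $\ep\in\mathcal E$. Choose $j$ with $\ep_j=\ep$ and $T_j\le T$. Then $T_j^{1/(p-1)-1}u(T_jt,T_jx)$ is an off-axis solution on $[0,1]$, to which Lemma \ref{lem-data} applies with $\la=\la_j$. This rescaling preserves Sobolev regularity and only shifts the index of $\eta_R$. It is therefore enough to consider, from now on, a solution $u$ as in Lemma \ref{lem-data}.

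\subsection{The singularity on the cone}

At $(t,r)=(0,1)$ both $\phi$ and $\psi$ are positive. Near this point the data and the nonlinearity are smooth, and hence so is $W$. We may thus fix $\rho_2\in(\rho_*,1)$ such that $A(\rho_2,\cdot)$ is smooth near $y=0$. The next proposition is in the spirit of the propagation results of Rauch and Reed \cite{RR}, with a source term coming from the roughness of $G$.

\begin{prop}\label{prop-exp}
For $0<\rho\le\rho_2$, the derivative $\pa_yW(\rho,0)$ exists, and as $y\to0$,
\beeq\label{eq-exp}
A(\rho,y)=(\text{a polynomial in }y)+c(\rho)|y|^p+o(|y|^p).
\eneq
Here
\beeq\label{eq-c}
c(\rho)=\int_\rho^{\rho_2}\exp\Big(\int_\rho^{\rho'}V\Big)S(\rho')\,d\rho',
\eneq
where $V(\rho)=(\pa_AG)(\rho,W(\rho,0))$ and
$$S(\rho)=2^{-p}\rho^{-m(p-1)}\sum_\pm a_\pm|\pa_y(A\pm B)|^p\,{\bf 1}_{\{A\pm B=0\}}\Big|_{y=0}.$$
Locally uniformly in $\rho$, the functions $V$ and $S$ and the degree and coefficients of the polynomial are bounded, and the remainder is $O(|y|^p)$.
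\end{prop}
\begin{prf}
We work on $[\rho_0,\rho_2]\times[-y_0,y_0]$, where $\rho_0>0$ is arbitrary and $y_0$ is small. We write $F\equiv F'$ if $F-F'$ is a polynomial in $y$ of bounded degree whose coefficients are bounded measurable functions of $\rho$. All $O$ terms are uniform in $\rho$.

The second equation in \eqref{eq-sys} gives $B(\rho,y)-B(\rho,0)=O(|y|)$. The first equation and Gronwall's inequality then give the same for $A$. Now suppose that $W=P+O(|y|^\be)$, with $P\equiv0$ and $1\le\be\le p$. Put $\al=\min(1,p-1)$. Since $\nabla_WG$ is H\"older continuous of order $\al$,
$$G(r,W)=G(r,P)+(\nabla_WG)(\rho,W(\rho,0))\cdot(W-P)+O(|y|^{\be+\al}).$$
We expand the smooth factor $r^{-m(p-1)}$ in $y$, and apply \eqref{eq-Taylor} with $z_0=(A\pm B)(\rho,0)$. This gives $G(r,P)\equiv Z$, where $Z=O(|y|^p)$. Moreover, for each $\rho$, the quotient $|y|^{-p}Z$ converges as $y\to0$ to the expression $S(\rho)$ with $P$ in place of $W$. In particular $G\equiv O(|y|^\be)$, so that $B\equiv O(|y|^{\be+1})$ by \eqref{eq-sys}. Consequently
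$$-\pa_\rho A\equiv V(\rho)A+Z+O(|y|^{\be+\al}).$$
Solving this linear equation from $\rho_2$, where $A$ is smooth, we obtain
\beeq\label{eq-step}
A(\rho,y)\equiv\int_\rho^{\rho_2}\exp\Big(\int_\rho^{\rho'}V\Big)Z(\rho',y)\,d\rho'+O(|y|^{\be+\al}).
\eneq
So $\be$ can be replaced by $\min(p,\be+\al)$, and after finitely many steps we reach $\be=p$. As $p>1$, $\pa_yW(\rho,0)$ exists and equals $\pa_yP(\rho,0)$. Now \eqref{eq-step} with $\be=p$ and dominated convergence give the result.
\end{prf}

By Lemma \ref{lem-data}, $S$ vanishes on $(\rho_*,\rho_2]$. On $[1-\ell,\rho_*]$ we have $\phi=0$, $|\pa_y\phi|\ge\la$ and $\psi\neq0$, so $S$ is nonzero and of one sign there. Hence $c$ is nonzero and of one sign on $(1-\ell,\rho_*)$. We also note that, if $F(y)$ is a polynomial plus $\bar c|y|^p+o(|y|^p)$ and $j\ge[p]$, then
\beeq\label{eq-limit}
\lim_{h\to0}h^{-p}E_j(F,h)=|\bar c|\,E_j(|y|^p,1),\qquad E_j(|y|^p,1)>0,
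\eneq
the positivity being due to $p\notin2\N$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-loss}.}
Suppose that $u\in\cH^{p+3/2}_1$. Take a nonzero $\varphi\ge0$ in $C_0^\infty((1-\ell,\rho_*))$, and for small $y$ put
$$F(y)=\int\varphi(\rho)A(\rho,y)\,d\rho=\int\varphi(1-t+y)\,\big[r^m(\pa_ru+\pt u)\big]_{r=1-t+2y}\,dt .$$
By Minkowski's inequality, $F$ belongs to $H^{p+1/2}$ near $0$. So \eqref{eq-osc} gives $h^{-p}E_j(F,h)\to0$ as $h\to0$ along $2^\Z$, for $j\ge p+1$. On the other hand, by Proposition \ref{prop-exp} and dominated convergence, \eqref{eq-limit} applies with $\bar c=\int\varphi c\,d\rho\ne0$. This is a contradiction.\hfill{\vrule height6pt width6pt depth0pt}

\subsection{Focusing at the vertex}

For $0<\rho\le1/2$ and $|y|\le\rho/2$ we have $0<t<1$ and $\rho/2\le r\le3\rho/2$. Define
$$\eta(\rho)=\rho\sup_{|y|\le\rho/2}|\pa u|^{p-1},\qquad\sigma=m-\frac1{p-1}=s_c-\frac32 .$$
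We show that a solution which is small near the vertex cannot carry the singularity \eqref{eq-exp}. The idea is to estimate the oscillation of $A$ at scale $h$ by going back along the cone from $\rho\approx h$, where a bound on $\sup|A|$ is enough.

\begin{prop}\label{prop-back}
Let $K$ be sufficiently large, depending only on $n,p,a,b$. Assume that $\eta\le1$ on $(0,\rho_1]$ for some $\rho_1\le1/2$, and put
$$\Theta(\rho)=\exp\Big(K\int_\rho^{\rho_1}\eta(\rho')\frac{d\rho'}{\rho'}\Big).$$
Then, for $0<\bar\rho\le\rho_1$,
$$\Theta(\bar\rho)|c(\bar\rho)|\le C\sup_{0<\rho\le\bar\rho}\Theta(\rho)\rho^{\sigma-p}\eta(\rho)^{1/(p-1)},$$
with $C$ independent of $\bar\rho$.
\end{prop}
\begin{prf}
Let $k=[p]$, and let $\nu$ be as in Lemma \ref{lem-point}. For $0<h\le\rho/2$, put
$$M_h(\rho)=\|A(\rho,\cdot)\|_{h,\rho/2}+\|B(\rho,\cdot)\|_{h,\rho/2},\qquad
w(\rho)=\rho^{-p}\sup_{|y|\le\rho/2}(|A|+|B|).$$
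Then $w\les\rho^{\sigma-p}\eta^{1/(p-1)}$. By \eqref{eq-pt2} and \eqref{eq-pt3},
\beeq\label{eq-G}
\|G\|_{h,\rho/2}\les\rho^{-1}\eta(\rho)M_h(\rho).
\eneq
Let $F$ be $B$ or $\rho B/r$. The second equation in \eqref{eq-sys}, together with \eqref{eq-pt2}, \eqref{eq-G} and $\eta\le1$, gives $\|\pa_yF\|_{h,\rho/2}\les\rho^{-1}M_h$. Since $E_k(F,h)\le hE_{k-1}(\pa_yF,h)$, it follows from \eqref{eq-pt1} that
\beeq\label{eq-B}
h^{-p}E_k(B,h)+\rho h^{-p}E_k(B/r,h)\les(h/\rho)^\nu M_h(\rho).
\eneq
Let $0<\de\le1/2$ and $h\le\de\rho$. We integrate the first equation in \eqref{eq-sys} from $h/\de$ to $\rho$, and apply the seminorm $E_k(\cdot,h)$. By \eqref{eq-G} and \eqref{eq-B},
\begin{multline}\label{eq-main}
h^{-p}\big(E_k(A(\rho,\cdot),h)+E_k(B(\rho,\cdot),h)\big)\le\de^{-p}w(h/\de)+C\de^\nu M_h(\rho)\\
+C\int_{h/\de}^\rho\Big(\Big(\frac h{\rho'}\Big)^\nu+\eta(\rho')\Big)M_h(\rho')\frac{d\rho'}{\rho'} .
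\end{multline}
For $\de\rho<h\le\rho/2$, the left side is at most $\de^{-p}w(\rho)$.

Fix $0<h_0<\bar\rho/2$, and let
$$\mathcal M=\sup_{2h_0\le\rho\le\bar\rho}\Theta(\rho)M_{h_0}(\rho),\qquad\mathcal W=\sup_{0<\rho\le\bar\rho}\Theta(\rho)w(\rho).$$
Note that $\mathcal M<\infty$, just by the continuity of $W$. The function $\Theta$ is nonincreasing, and
$$\int_{h/\de}^\rho\Big(\frac h{\rho'}\Big)^\nu\frac{d\rho'}{\rho'}\le\frac{\de^\nu}\nu,\qquad
\int_{h/\de}^\rho\eta(\rho')\frac{\Theta(\rho)}{\Theta(\rho')}\frac{d\rho'}{\rho'}\le\frac1K .$$
Multiplying \eqref{eq-main} by $\Theta(\rho)$, and taking the supremum over $h_0\le h\le\rho/2$ and $2h_0\le\rho\le\bar\rho$, we get
$$\mathcal M\le C\de^{-p}\mathcal W+C(\de^\nu+K^{-1})\mathcal M,$$
where $C$ depends only on $n,p,a,b$. For small $\de$ and large $K$ this gives $\mathcal M\les\mathcal W$, uniformly in $h_0$. In particular,
$$\Theta(\bar\rho)h_0^{-p}E_k(A(\bar\rho,\cdot),h_0)\les\mathcal W .$$
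It remains to let $h_0\to0$ and to use \eqref{eq-exp} and \eqref{eq-limit}.
\end{prf}

\noindent{\bf Proof of Theorem \ref{thm-focus}.}
We now have $ab\ge0$ and $\sigma\ge p$. Suppose that $\eta\le1$ on some interval $(0,\rho_1]$, $\rho_1\le1/2$. Since $|V|\les\eta/\rho$, we may fix $K=K(n,p,a,b)$ in Proposition \ref{prop-back} so large that $|V|\le K\eta/\rho$ on this interval. Because $ab\ge0$, the function $S$ does not change sign on $(0,\rho_2]$. So \eqref{eq-c} yields, for $\rho\le\rho_1$,
$$\Theta(\rho)|c(\rho)|\ge\exp\Big(-\int_{\rho_1}^{\rho_2}|V|\Big)\int_{1-\ell}^{\rho_*}|S|\,d\rho'>0 .$$
This lower bound does not depend on $\rho$. By Proposition \ref{prop-back}, we conclude that
\beeq\label{eq-final}
\limsup_{\rho\to0}\Theta(\rho)\rho^{\sigma-p}\eta(\rho)^{1/(p-1)}>0 .
\eneq

Observe that $\eta(\rho)\le4(\eta_{R/2}+\eta_R+\eta_{2R})$ for $R\le\rho\le2R$. If $\sum_{R\le1}\eta_R$ were finite, then $\eta(\rho)$ would tend to $0$ and $\Theta$ would be bounded. As $\sigma\ge p$, this contradicts \eqref{eq-final}.

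Finally, let $\sigma>p$, and suppose that $\limsup_{\rho\to0}\eta(\rho)<\min(1,(\sigma-p)/K)$. Then $\Theta(\rho)=O(\rho^{-\be})$ for some $\be<\sigma-p$, and again \eqref{eq-final} is violated. Therefore
$$\limsup_{R\to0}\eta_R\ge c_0:=\frac1{12}\min\Big(1,\frac{\sigma-p}K\Big),$$
and Theorem \ref{thm-focus} is proved.\hfill{\vrule height6pt width6pt depth0pt}

\begin{thebibliography}{99}

\bibitem{BM} G. Bourdaud and Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991), 351--360.

\bibitem{CDW} T. Cazenave, F. Dickstein and F. B. Weissler, \emph{Non-regularity in H\"older and Sobolev spaces of solutions to the semilinear heat and Schr\"odinger equations}, Nagoya Math. J. 226 (2017), 44--70.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{DLW} W. Dai, M. Liu and C. Wang, \emph{Long-time existence for wave systems with derivative nonlinearities}, arXiv:2611.27078.

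\bibitem{Do} J. R. Dorronsoro, \emph{Mean oscillation and Besov spaces}, Canad. Math. Bull. 28 (1985), 474--480.

\bibitem{Gl} R. T. Glassey, review of \cite{Si}, Mathematical Reviews.

\bibitem{HJLW} K. Hidano, J.-C. Jiang, S. Lee and C. Wang, \emph{Weighted fractional chain rule and nonlinear wave equations with minimal regularity}, Rev. Mat. Iberoam. 36 (2020), 341--356.

\bibitem{HT} K. Hidano and K. Tsutaya, \emph{Global existence and asymptotic behavior of solutions for nonlinear wave equations}, Indiana Univ. Math. J. 44 (1995), 1273--1305.

\bibitem{HWY} K. Hidano, C. Wang and K. Yokoyama, \emph{The Glassey conjecture with radially symmetric data}, J. Math. Pures Appl. 98 (2012), 518--541; arXiv:1107.0847.

\bibitem{Ka} D. Kateb, \emph{On the boundedness of the mapping $f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces}, Math. Nachr. 248/249 (2003), 110--128.

\bibitem{Os} P. Oswald, \emph{On the boundedness of the mapping $f\to|f|$ in Besov spaces}, Comment. Math. Univ. Carolin. 33 (1992), 57--66.

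\bibitem{PT} B. Pineau and M. A. Taylor, \emph{On the optimal Sobolev threshold for evolution equations with rough nonlinearities}, arXiv:2505.14966.

\bibitem{RR} J. Rauch and M. Reed, \emph{Propagation of singularities for semilinear hyperbolic equations in one space variable}, Ann. of Math. 111 (1980), 531--552.

\bibitem{STW} K. Shao, H. Takamura and C. Wang, \emph{Blow-up of solutions to semilinear wave equations with spatial derivatives}, arXiv:2406.02098.

\bibitem{Si} T. C. Sideris, \emph{Global behavior of solutions to nonlinear wave equations in three dimensions}, Comm. Partial Differential Equations 8 (1983), 1291--1323.

\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations 25 (2000), 2171--2183.

\bibitem{Tz} N. Tzvetkov, \emph{Existence of global solutions to nonlinear massless Dirac system and wave equation with small data}, Tsukuba J. Math. 22 (1998), 193--211.

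\bibitem{Wa} C. Wang, \emph{The Glassey conjecture on asymptotically flat manifolds}, Trans. Amer. Math. Soc. 367 (2015), 7429--7451; arXiv:1306.6254.

\bibitem{Zh} Y. Zhou, \emph{Blow up of solutions to the Cauchy problem for nonlinear wave equations}, Chinese Ann. Math. Ser. B 22 (2001), 275--280.

\end{thebibliography}

\end{document}
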